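\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{cited}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\lc}{lc}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}

\title{Deciding finite dimensionality of Lie algebras\\ generated by polynomial Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

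\begin{abstract}
The method of Wei and Norman (1963) reduces a linear evolution equation to finitely many ordinary differential equations when the operators in it generate a finite-dimensional Lie algebra. Bruschi, Xuereb, and Zeier asked for an algorithm that tests this condition for bosonic Hamiltonians, that is, for Hermitian elements of the Weyl algebra. The known criteria restrict the number of modes or the form of the generators.

We give such an algorithm. It accepts Hamiltonians of any degree, in any number of modes, with algebraic coefficients, and it allows coupling to spins. It also applies to arbitrary elements of Weyl algebras, of enveloping algebras, and of rings of differential operators with rational coefficients. The proof rests on a structure theorem: an almost solvable Lie algebra of operators that acts irreducibly has finite rank over a commutative field of operators that it normalizes.
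\end{abstract}

\section{Introduction}

Take a quantum system with $n$ bosonic modes and Hamiltonian
\begin{equation}\label{eq:H}
H(t)=u_1(t)H_1+\ldots+u_m(t)H_m,
\end{equation}
where the $u_j$ are real functions and the $H_j$ are Hermitian polynomials in the annihilation and creation operators $a_1,a_1^\dagger,\ldots,a_n,a_n^\dagger$. The \emph{dynamical Lie algebra} of~\eqref{eq:H} is the real Lie algebra generated by $iH_1,\ldots,iH_m$. If its dimension is finite, the method of Wei and Norman~\cite{WN} writes the evolution, formally and for small times, as a finite product of exponentials. The same finiteness condition, for operators that need not be Hermitian, is central in nonlinear filtering~\cite{HM}.

Finite dimensionality can be confirmed by adjoining commutators until their span stops growing. This process never detects infinite dimensionality. Nor can one interrupt it after a number of steps that depends only on $n$, $m$, and the degrees: three Hamiltonians of degree at most three in two modes can generate an algebra of arbitrarily large finite dimension (Example~\ref{ex:large}). Bruschi, Xuereb, and Zeier~\cite[Introduction and question~Q1]{BXZ} raised the following problem.
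\begin{itemize}[leftmargin=3.8cm]
\item[(Finiteness problem)] \emph{Find an algorithm that, given $H_1,\ldots,H_m$, determines whether the dynamical Lie algebra is finite-dimensional.}
\end{itemize}
Their partial solution assumes that the Lie algebra contains every $ia_j^\dagger a_j$. The recent procedure in~\cite[Appendix~G]{Dim} treats generating sets that include at least one free Hamiltonian $\sum\omega_ja_j^\dagger a_j$. It may leave a residual Lie algebra whose dimension it does not determine.

We solve the finiteness problem (Theorem~\ref{thm:bosons}). In our algorithm,
\begin{itemize}
\item the number of modes, the number of Hamiltonians, and their degrees are arbitrary,
\item no particular operator has to belong to the Lie algebra, so any drift term is allowed,
\item the $H_j$ may be Hermitian matrices of polynomials, which covers modes coupled to finitely many spins or fermions,
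\item the coefficients are algebraic numbers, so that the input is exact.
\end{itemize}
In the scalar case, the generators need not be Hermitian, and the Weyl algebra can be replaced by any domain that is a quotient of a PBW algebra (Theorem~\ref{thm:general}). We prove correctness and termination, but give no estimate of the running time.

\subsection*{Outline of the approach}

Alongside the computation of commutators, we run two tests, each of which stops only if the dimension is infinite.
\begin{enumerate}
\item A finite-dimensional Lie algebra of operators has a solvable ideal whose codimension and derived length are bounded explicitly (Lemma~\ref{lem:bounds}). The first test looks for a contradiction with these bounds. If it finds none, the Lie algebra has a solvable ideal of finite codimension (Lemma~\ref{lem:test1}).
\item If such a Lie algebra is infinite-dimensional, then one sequence $Y,[X,Y],[X,[X,Y]],\ldots$ already spans an infinite-dimensional space (Lemma~\ref{lem:orbit}).
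\item We enlarge a commutative field of operators, stable under the Lie algebra, for as long as possible. Over the resulting field the Lie algebra has finite rank (Theorem~\ref{thm:structure}). This turns the sequence from step~2 into the sequence of derivatives of one element of a finitely generated \emph{commutative} differential field.
\item Whether these derivatives span a finite-dimensional space is decided by eliminating quantifiers in a valued differential field (Proposition~\ref{prop:lf}).
\item The second test searches for the data of steps~2 and~3. It verifies them by Gr\"obner elimination and then applies step~4 (Lemma~\ref{lem:test2}).
\end{enumerate}

\subsection*{Related results}

\begin{itemize}
\item \textbf{Subalgebras of Weyl algebras.} For one mode, the finite-dimensional complex Lie subalgebras were classified in~\cite{RST}, and the skew-Hermitian ones were studied in~\cite{Heib}. Igusa~\cite{Igusa} gave sufficient conditions for two operators to generate an infinite-dimensional algebra. The use of Gelfand--Kirillov dimension to constrain Lie subalgebras of Weyl algebras, as in Lemma~\ref{lem:bounds}, goes back to Joseph~\cite{Joseph}.
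\item \textbf{Vector fields.} Lyakhov~\cite{Lyakhov} gave a decision algorithm for polynomial vector fields in one or two variables. He also combines the computation of commutators with certificates of infinite dimension, one of which is an infinite adjoint orbit. His certificates rely on the geometry of the plane.
\item \textbf{Tools.} The passage to a Heisenberg algebra in the proof of Theorem~\ref{thm:structure} follows the classical reduction of Kirillov and Dixmier~\cite[\S4.6]{Dixmier}. The chain condition on subfields is proved by the argument of V\'amos~\cite{Vamos} and of Resco, Small, and Wadsworth~\cite{RSW}. Relations among commuting operators are computed by elimination, as in~\cite{Lev}. The quantifier elimination theorem for valued differential fields is Scanlon's~\cite{Scanlon}.
\end{itemize}

\section{Preliminaries and main results}

\subsection{Algebras of operators}\label{sec:prelim}

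We work over the field $k=\overline{\mathbb Q}\subset\CC$. Associative algebras and their subalgebras contain $1$, and subfields contain $k$.

\begin{definition}[Admissible algebras]\leavevmode
\begin{itemize}
\item A \emph{PBW algebra} is a $k$-algebra $R$ with a basis of ordered monomials in generators $\xi_1,\ldots,\xi_\gamma$, such that $\xi_j\xi_i=q_{ij}\xi_i\xi_j+r_{ij}$ for $i<j$. Here $q_{ij}\in k^*$, and the monomials of $r_{ij}$ are smaller than $\xi_i\xi_j$ in a fixed computable monomial order.
\item An \emph{admissible algebra} is a domain $A=R/J$, given by the relations of a PBW algebra $R$ and generators of a two-sided ideal $J$.
\end{itemize}
\end{definition}

The Weyl algebra $A_n$ and the enveloping algebras of finite-dimensional Lie algebras are admissible. We use the following standard facts~\cite{KW,BGV}.
\begin{itemize}
\item For every field $K\supset k$, the algebra $R\otimes_kK$ is Noetherian. In particular, $A$ has a skew field of fractions, which we denote by $Q$.
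\item The Gelfand--Kirillov dimension of $R$ is $\gamma$. Hence every quotient of a subalgebra of the matrix algebra $M_s(A)$ has $\GK\leqslant\gamma$.
\item Gr\"obner bases give normal forms in $A$. They also decide membership in submodules and compute kernels of maps between finitely presented left $R$-modules.
\item For central variables $t=(t_1,\ldots,t_l)$, the algebra $R[t]$ is PBW. The intersection of a submodule of $R[t]^r$ with $k[t]^r$ can be computed, using an order that compares the $\xi$-parts of terms first.
\end{itemize}

\begin{definition}[Invariant subspaces]
Let $\G\subset M_s(A)$ be finite. Matrices act on the right on rows in the left $Q$-vector space $Q^s$.
\begin{itemize}
\item $\g$ and $B$ denote the Lie algebra and the associative algebra generated by $\G$ over $k$.
\item A $Q$-subspace of $Q^s$ is \emph{simple} if it is minimal among the nonzero $\G$-invariant $Q$-subspaces.
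\item $\G$ is \emph{completely reducible} if $Q^s$ is a direct sum of simple subspaces. For $s=1$, this always holds.
\item For an invariant subspace $V$, we write $\End V$ for the ring of $Q$-linear maps acting on $V$ on the right, and $\g_V\subset B_V$ for the images of $\g\subset B$ in it.
\end{itemize}
\end{definition}

A Lie algebra is \emph{almost solvable} if it has a solvable ideal of finite codimension. It then has a largest solvable ideal, its \emph{radical}. Subalgebras and quotients of an almost solvable algebra are almost solvable. We write $\mathfrak r^{(j)}$ for the derived series of $\mathfrak r$, with $\mathfrak r^{(0)}=\mathfrak r$, and $\omega_j$ for the multilinear Lie monomial in $2^j$ variables whose values span $\mathfrak r^{(j)}$. A subspace $E$ is \emph{normalized} by $\g$ if $[\g,E]\subset E$.

\subsection{Main results}

Let $\dagger$ be the antilinear anti-automorphism of $A_n$ that exchanges $a_j$ and $a_j^\dagger$. On matrices, it is combined with transposition. A matrix $H$ is \emph{Hermitian} if $H^\dagger=H$.

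\begin{theorem}[Dynamical Lie algebras]\label{thm:bosons}
There is an algorithm that, for all $n,s,m\geqslant1$ and all Hermitian $H_1,\ldots,H_m\in M_s(A_n)$,
\begin{itemize}
\item decides whether the real Lie algebra generated by $iH_1,\ldots,iH_m$ is finite-dimensional,
\item returns a basis if it is.
\end{itemize}
\end{theorem}

\begin{theorem}[General operators]\label{thm:general}
There is an algorithm that, for every admissible algebra $A$ and every finite completely reducible set $\G\subset M_s(A)$, decides whether $\dim_k\g<\infty$ and, if so, returns a basis of $\g$. In particular, it applies to every finite subset of $A$.
\end{theorem}

The next statement connects these problems with commutative differential algebra.

\begin{theorem}[Finite rank over a commutative field]\label{thm:structure}
For every admissible $A$, finite $\G\subset M_s(A)$, and simple subspace $V$ such that $\g_V$ is almost solvable, there is a commutative subfield $K\subset\End V$ such that
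\begin{itemize}
\item $K$ is generated as a field by finitely many elements of $B_V$,
\item $K$ is normalized by $\g_V$,
\item the right $K$-span $\g_VK$ is finite-dimensional over $K$.
\end{itemize}
\end{theorem}

\section{Examples}

The three examples below correspond to the three ways in which the algorithm can stop.

\begin{example}[Large finite dimension]\label{ex:large}
Realize two modes by differential operators in $x,y$. For a real algebraic number $N$, the operators
\[
\partial_x,\qquad X=x^2\partial_x-Nxy\,\partial_y+(1-N/2)x,\qquad iy
\]
are skew-Hermitian of degree at most three. The first two generate a copy of $\mathfrak{sl}_2$, and
\[
[X,x^jy]=(j-N)x^{j+1}y.
\]
So the dimension is $N+4$ if $N\in\mathbb Z_{\geqslant0}$, and it is infinite otherwise.
\end{example}

\begin{example}[Jaynes--Cummings model]
Let $E=a\sigma_+$ and $F=a^\dagger\sigma_-$ in $M_2(A_1)$, and take the Hamiltonians $\sigma_z$ and $E+F$. The operator $N=EF+FE$ commutes with $E,F,\sigma_z$, and $[E,F]=N\sigma_z$. Hence
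\[
\g=k[N]E\oplus k[N]F\oplus k[N]\sigma_z .
\]
Evaluating $N$ at $r$ distinct nonzero numbers maps $\g$ onto a sum of $r$ copies of $\mathfrak{sl}_2$. Thus $\g$ is not almost solvable, and the first test stops.
\end{example}

\begin{example}[Driven cross-Kerr interaction]
Let $n_j=a_j^\dagger a_j$, $X=n_1+n_2+n_1n_2$, and $Y=a_2+a_2^\dagger$. Then $\g^{(3)}=0$, and the first test runs forever. The field $k(n_1)$ commutes with $\g$, and
\[
[X,[X,Y]]=Y(1+n_1)^2 .
\]
The second test replaces $n_1,Y,[X,Y]$ by commuting variables $t,z_0,z_1$ with
\[
t'=0,\qquad z_0'=z_1,\qquad z_1'=(1+t)^2z_0.
\]
The derivatives of $z_0$ span an infinite-dimensional space over $k$, so $\dim\g=\infty$.
\end{example}

\section{Proofs}

Section~\ref{sec:solv} constructs the first test, and Section~\ref{sec:field} proves Theorem~\ref{thm:structure}. Section~\ref{sec:lf} deals with commutative differential fields and is independent of the other two. The second test and the proofs of Theorems~\ref{thm:bosons} and~\ref{thm:general} are in Section~\ref{sec:main}.

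\subsection{Reduction to almost solvable algebras}\label{sec:solv}

Put $\ell=\gamma+s+1$ and $\kappa=4s^4(\gamma+1)^2$.

\begin{lemma}\label{lem:bounds}
For every finite-dimensional Lie subalgebra of $M_s(A)$, its radical $\mathfrak r$ satisfies $\mathfrak r^{(\ell)}=0$ and has codimension at most $\kappa$.
\end{lemma}

\begin{proof}
\underline{Derived length.} Take a maximal chain of $\mathfrak r$-invariant subspaces of $Q^s$. It has at most $s$ factors. Let $V$ be one of them, and let $\mathcal B$ be the image of the enveloping algebra $U(\mathfrak r)$ in $\End V$. Then $\GK\mathcal B\leqslant\gamma$. Every nonzero ideal $I$ of $\mathcal B$ satisfies $VI=V$, so $\mathcal B$ is prime. In characteristic zero, prime quotients of the enveloping algebra of a finite-dimensional solvable Lie algebra are domains~\cite[Theorem~3.7.2]{Dixmier}. Thus $\mathcal B$ is a domain.

The image $\mathfrak n$ of $[\mathfrak r,\mathfrak r]$ in $\mathcal B$ is a nilpotent Lie algebra. Let $\mathcal B_j$ be the associative algebra generated by $\mathfrak n^{(j)}$. If $\mathfrak n^{(j)}$ is not abelian, it contains $z$ and $a$ such that $[z,\mathfrak n^{(j)}]$ is central in $\mathfrak n^{(j)}$ and $w=[z,a]\ne0$. By the Jacobi identity, $z$ commutes with $\mathcal B_{j+1}$. Applying $(\ad z)^N$ to a relation $\sum_{i=0}^Nb_ia^i=0$ with $b_i\in\mathcal B_{j+1}$ gives $N!\,b_Nw^N=0$, so $b_N=0$. The powers of $a$ are therefore left linearly independent over $\mathcal B_{j+1}$, and
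\[
\GK\mathcal B_j\geqslant\GK\mathcal B_{j+1}+1 .
\]
It follows that $\mathfrak n^{(\gamma)}$ is abelian. So $\mathfrak r^{(\gamma+2)}$ acts as zero on every factor of the chain, and any product of $s$ of its elements vanishes. Since $2^{s-1}\geqslant s$, we get $\mathfrak r^{(\gamma+s+1)}=0$.

\underline{Codimension.} Let $\mathfrak l$ be a Levi subalgebra and $\mathfrak h$ a Cartan subalgebra of $\mathfrak l$. Write $Q^s$ as a direct sum of at most $s$ indecomposable $\mathfrak h$-invariant subspaces $V_i$. By Fitting's lemma, each $P\in U(\mathfrak h)=k[\mathfrak h^*]$ is nilpotent or invertible on $V_i$. The nilpotent ones form a prime ideal. The quotient by this ideal is a quotient of a subalgebra of $M_s(A)$, so the corresponding variety $Z_i\subset\mathfrak h^*$ has dimension at most $\gamma$.

Let $e\ne0$ be a root vector for a root $\alpha$. Then $Pe=eP^\alpha$, where $P^\alpha(\mu)=P(\mu+\alpha)$. Some component $V_i\to V_j$ of $e$ is nonzero, and it satisfies the same identity. A nonzero map cannot intertwine a nilpotent operator and an invertible one. Hence $P$ is nilpotent on $V_i$ exactly when $P^\alpha$ is nilpotent on $V_j$, that is, $Z_i=Z_j+\alpha$.

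The translations preserving $Z_j$ form a closed subgroup of $\mathfrak h^*$, which is a vector subspace of dimension at most $\gamma$. So the roots lie in a union of at most $s^2$ affine subspaces of dimension at most $\gamma$. They span $\mathfrak h^*$, and therefore $\dim\mathfrak h\leqslant s^2(\gamma+1)$. Finally, $\dim\mathfrak l\leqslant4(\dim\mathfrak h)^2$ by the classification of simple Lie algebras.
\end{proof}

\begin{lemma}[First test]\label{lem:test1}
There is a procedure with input a finite set $\G\subset M_s(A)$ such that
\begin{itemize}
\item if it stops, then $\dim\g=\infty$;
\item if it does not stop, then $\g$ is almost solvable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the free complex Lie algebra on the set $\G$, let $\mathfrak f_N$ be the span of the brackets of length at most $N$, and let $\pi\colon\mathfrak f\to\CC\otimes_k\g$ be the natural surjection. The pairs consisting of a Lie bracket on $\CC^\kappa$ and a map $\G\to\CC^\kappa$ form an affine algebraic set. Each pair $\zeta$ defines a homomorphism $\varphi_\zeta\colon\mathfrak f\to\CC^\kappa$. Put
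\[
\Omega_N=\big\{\zeta\;\big|\;\omega_\ell\text{ vanishes identically on }\pi(\mathfrak f_N\cap\ker\varphi_\zeta)\big\}.
\]
This set is defined by a first-order formula over the field $\CC$, with coefficients in $k$ that we can compute from normal forms in $A$. So $\Omega_N$ is constructible, and we can decide whether it is empty. The procedure runs through $N=1,2,\ldots$ and stops if $\Omega_N=\varnothing$.

If $\dim\g<\infty$, add an abelian summand to the quotient of $\g$ by its radical to reach dimension $\kappa$. By Lemma~\ref{lem:bounds}, this gives a point of every $\Omega_N$.

Now suppose that no $\Omega_N$ is empty. A decreasing sequence of nonempty constructible sets over the uncountable field $\CC$ has a common point $\zeta$. Then $\pi(\ker\varphi_\zeta)$ is a solvable ideal of codimension at most $\kappa$ in $\CC\otimes\g$. The radical of $\CC\otimes\g$ is preserved by all automorphisms of $\CC$ over $k$, and their fixed field is $k$. So the radical equals $\CC\otimes\mathfrak r$ for a subspace $\mathfrak r\subset\g$, which is a solvable ideal of finite codimension.
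\end{proof}

\begin{lemma}\label{lem:orbit}
Every finitely generated, almost solvable, infinite-dimensional Lie algebra $\mathfrak a$ contains $X$ and $Y$ such that the elements $(\ad X)^jY$, $j\geqslant0$, span an infinite-dimensional space.
\end{lemma}

\begin{proof}
Assume that all these spans are finite-dimensional. Let $I$ be an ideal of finite codimension. Since $\mathfrak a/I$ is finitely presented, $I$ is finitely generated as an ideal. So $I/[I,I]$ is generated over $U(\mathfrak a/I)$ by a finite-dimensional subspace $E$. For a basis $X_1,\ldots,X_r$ of $\mathfrak a/I$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
I/[I,I]=k[X_1]\cdots k[X_r]\,E,
\]
which is finite-dimensional by the assumption. Thus $[I,I]$ also has finite codimension. Applying this along the derived series of the radical, we obtain $\dim\mathfrak a<\infty$, a contradiction.
\end{proof}

\subsection{Commutative fields of operators}\label{sec:field}

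In this section, $V$ is a fixed simple subspace. Let $c,X\in\End V$ be such that $[X,c]$ commutes with $c$. Then $Xc^{N+1}=c^{N+1}X+(N+1)c^N[X,c]$. The kernels of the powers of $c$ stabilize, so
\begin{equation}\label{eq:ker}
\ker c^N\text{ is }X\text{-invariant for all large }N.
\end{equation}

\begin{lemma}\label{lem:invertible}
For every commutative subalgebra $C\subset\End V$ normalized by $\g_V$, all nonzero elements of $C$ are invertible in $\End V$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ker} and the simplicity of $V$, each element of $C$ is nilpotent or invertible. In characteristic zero, the nilradical $I$ of $C$ is stable under derivations, so it is normalized by $\g_V$. The elements of $I$ commute and are nilpotent, so their common kernel is nonzero. This kernel is invariant, because $vXc=vcX+v[X,c]$. Hence it equals $V$, and $I=0$.
\end{proof}

\begin{lemma}[cf.~\cite{RSW,Vamos}]\label{lem:acc}
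Every ascending chain of commutative subfields of $\End V$ stabilizes. In particular, each of these subfields is finitely generated over $k$.
\end{lemma}

\begin{proof}
Let $K$ be the union of a chain $K_1\subset K_2\subset\ldots$. The ring $(\End V)\otimes_kK$ is a matrix ring over $Q\otimes_kK$, which is a localization of $A\otimes_kK$. So it is Noetherian. It is a free module over its subring $K\otimes_kK$, and therefore this subring is Noetherian too. The kernels $I_j$ of the maps $K\otimes_kK\to K\otimes_{K_j}K$ thus stabilize. An element $a\in K$ lies in $K_j$ exactly when $a\otimes1-1\otimes a\in I_j$, so the $K_j$ stabilize as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call a subspace of $\End V$ \emph{stable} if it is normalized by $\g_V$. By Lemma~\ref{lem:invertible}, every stable commutative subalgebra of $B_V$ has a field of fractions in $\End V$, and this field is stable. By Lemma~\ref{lem:acc}, there is a maximal field $K$ of this form, and it is generated by finitely many elements of $C=K\cap B_V$. We will show that
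\[
L=K+\g_VK
\]
has finite dimension as a right $K$-space.

For $X\in\g_V$ and $a\in K$, write $X(a)=[X,a]\in K$. For $X,Y\in\g_V$ and $a,b\in K$, we have $[Xa,b]=X(b)a$ and
\begin{equation}\label{eq:bracket}
[Xa,Yb]=[X,Y]\,ab-X\cdot Y(a)\,b+Y\cdot X(b)\,a .
\end{equation}
So $L$ is closed under commutators. The centralizer $L_0$ of $K$ in $L$ is a stable Lie algebra over $K$. It is the kernel of a $K$-linear map $L\to\Der_kK$, and $\dim_K\Der_kK<\infty$. It suffices to prove that $\dim_KL_0<\infty$.

\underline{Step 1: $L_0$ is almost solvable over $K$.} Give $\g_V\otimes_kK$ the $K$-bilinear bracket, and define $\mu\colon\g_V\otimes_kK\to L$ by $X\otimes a\mapsto Xa$. Let $T=\mu^{-1}(L_0)$. An element $\sum X_i\otimes a_i$ lies in $T$ exactly when $\sum X_i(b)a_i=0$ for all $b\in K$. For two elements of $T$, the contributions of the last two terms of~\eqref{eq:bracket} therefore sum to zero. Thus $T$ is a subalgebra, and $\mu$ is a homomorphism on it. The algebra $\g_V\otimes_kK$ is almost solvable over $K$. Hence so are $T$ and $L_0=K+\mu(T)$.

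\underline{Step 2: the radical $\mathfrak R$ of $L_0$ is stable.} Let $\delta=\ad X$ with $X\in\g_V$. By the Leibniz rule, $\mathfrak R+\delta\mathfrak R$ is a $K$-subspace and an ideal of $L_0$. Choose $j$ with $\mathfrak R^{(j)}=0$ and put $d=2^j$. For $r_1,\ldots,r_d\in\mathfrak R$,
\[
0=\delta^d\omega_j(r_1,\ldots,r_d)\equiv d!\,\omega_j(\delta r_1,\ldots,\delta r_d)\pmod{\mathfrak R},
\]
because each of the other terms contains an undifferentiated $r_i$. So $(\mathfrak R+\delta\mathfrak R)/\mathfrak R$ is solvable, and $\delta\mathfrak R\subset\mathfrak R$.

\underline{Step 3: every stable abelian $K$-subspace $E\subset L_0$ lies in $K$.} Each element of $L$ can be brought into $B_V$ by right multiplication by a nonzero element of $C$. So $E\cap B_V$ spans $E$ over $K$. Together with $C$, it generates a stable commutative subalgebra of $B_V$. By the maximality of $K$, this subalgebra lies in $K$.

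\underline{Step 4: Heisenberg subspaces are finite-dimensional.} Call a stable $K$-subspace $N$ \emph{Heisenberg} if $K\subset N\subset L_0$ and $[N,N]\subset K$. Its center is stable and abelian, so it equals $K$ by Step~3. The commutator is thus a nondegenerate alternating form on $N/K$.

Suppose that $\dim_KN=\infty$. Then $N$ contains $p_1,q_1,p_2,q_2,\ldots$ with $[p_i,q_j]=\delta_{ij}$ and $[p_i,p_j]=[q_i,q_j]=0$. The Weyl algebra $A_r(K)$ is simple, so $K$ and the first $r$ pairs generate a copy of it. Let $0\ne c\in K[q_1,\ldots,q_r]$. By~\eqref{eq:ker}, the kernel of a large power $c^d$ is a module over $A_r(K)$. It is annihilated by $c^d\ne0$, so it is zero by simplicity. Hence $c$ is invertible. We obtain a strictly ascending chain of subfields $K(q_1)\subset K(q_1,q_2)\subset\ldots$, contrary to Lemma~\ref{lem:acc}.

\underline{Step 5: conclusion.} The space $K$ is Heisenberg, and so is the union of a chain of Heisenberg subspaces. Let $N$ be a maximal one. It is an ideal of $L_0$, because $[Xa,z]=[X,z]a$ for $X\in\g_V$, $a\in K$, and $z\in N$. The centralizer $\mathfrak R_0$ of $N$ in $\mathfrak R$ is stable and solvable. By Step~4, it has finite codimension in $\mathfrak R$, and hence in $L_0$.

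If $\mathfrak R_0\not\subset K$, let $E$ be the last term of its derived series that is not contained in $K$. Then $N+E$ is Heisenberg, so $E\subset N$. But $E$ commutes with $N$, whose center is $K$, a contradiction. Therefore $\mathfrak R_0\subset K$, and $\dim_KL_0<\infty$.
\end{proof}

\subsection{Locally finite elements of differential fields}\label{sec:lf}

An element $f$ of a differential field $(F,\delta)$ containing $k$ is \emph{locally finite} if $f,\delta f,\delta^2f,\ldots$ span a finite-dimensional space over $k$.

\begin{proposition}\label{prop:lf}
There is an algorithm that, for every finitely generated field $F\supset k$, derivation $\delta$ of $F$, and $f\in F$, decides whether $f$ is locally finite. Here $F$ is given by generators and their prime ideal of relations, and $\delta$ by its values on the generators.
\end{proposition}

Fix a differentially closed field $\mathcal U\supset k$. Let $\KK=\mathcal U((\varepsilon^{\mathbb Q}))$ be the field of Hahn series, with its usual valuation $v$ and the derivation $\partial z=z'$ that acts on each coefficient, so that $\varepsilon'=0$. For $z\ne0$, let $\lc z\in\mathcal U$ be the coefficient of $\varepsilon^{v(z)}$.

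\begin{cited}[Scanlon~\cite{Scanlon}; this formulation is in~{\cite[Section~1]{Rideau}}]
Consider nontrivially valued differential fields that satisfy $v(z')\geqslant v(z)$, are differentially Henselian, have a constant of every value, have a divisible value group, and have a differentially closed residue field of characteristic zero. Their theory is complete and eliminates quantifiers in the language of differential rings with the relation $v(a)\leqslant v(b)$. The field $\KK$ is a model.
\end{cited}

The axioms form a computable list. A quantifier-free equivalent of a formula can therefore be found by enumerating proofs.

We say that a nonzero $z\in\KK$ has \emph{exponent} $\lambda\in k$ if $v(z'-\lambda z)>v(z)$, that is, if $(\lc z)'=\lambda\lc z$. Taking leading coefficients shows that, for $q\in k[T]$,
\begin{equation}\label{eq:root}
q(\partial)z=0\ \text{ and }\ z\text{ has exponent }\lambda\quad\Longrightarrow\quad q(\lambda)=0.
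\end{equation}

\begin{lemma}\label{lem:exponents}
For every subset of $\KK$ defined by a formula with parameters in $k$, the set of exponents of its nonzero elements is finite or cofinite in $k$, and it can be computed from the formula.
\end{lemma}

\begin{proof}
The condition on $\lambda$ is first-order, so we can eliminate its quantifiers. On $k$, the derivation is zero and the valuation is trivial. For $\lambda\in k$, every atomic formula thus becomes a Boolean combination of polynomial equations in $\lambda$.
\end{proof}

Elements of $k$ are locally finite, so let $f\notin k$. By commutative elimination, compute an irreducible differential polynomial $P$ over $k$ of least order with $P(f)=0$. Let $S$ be its separant, that is, its partial derivative with respect to the highest derivative. Then $S(f)\ne0$. For a differential field $E\supset k$, put
\[
Z(E)=\{z\in E\mid P(z)=0,\ S(z)\ne0\}.
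\]
The ideal of differential polynomials vanishing at $f$ is the saturation $[P]:S^\infty$ (see~\cite[\S1]{Marker}). So every element of $Z(E)$ satisfies all differential equations over $k$ that $f$ satisfies.

In the next three lemmas, \emph{$f$ is assumed to be locally finite}. Let
\[
p(T)=\prod_{\lambda\in\Phi}(T-\lambda)^{m_\lambda},\qquad m_\lambda\geqslant1,
\]
be the monic polynomial of least degree with $p(\delta)f=0$. Put $m_\lambda=0$ for $\lambda\notin\Phi$. Let $\Lambda\subset k$ be the additive group generated by $\Phi$. It is free of finite rank.

\begin{lemma}\label{lem:solutions}
There are $p_\lambda\in k[T]$ of degree $m_\lambda-1$, $\lambda\in\Phi$, such that, for every
\begin{itemize}
\item differential field $E\supset k$ and $x\in E$ with $x'=1$,
\item homomorphism $\Lambda\to E^*$, $\lambda\mapsto u_\lambda$, with $u_\lambda'=\lambda u_\lambda$,
\end{itemize}
we have $\sum_{\lambda\in\Phi}p_\lambda(x)u_\lambda\in Z(E)$.
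\end{lemma}

\begin{proof}
The domain $O=k[f,\delta f,\ldots]$ is finitely generated. It is the direct sum of the generalized eigenspaces $O_\lambda$ of $\delta$, $\lambda\in\Lambda$, and $O_\lambda O_\mu\subset O_{\lambda+\mu}$. Write $f=\sum_{\lambda\in\Phi}f_\lambda$ accordingly. Choose a $k$-algebra homomorphism $a\colon O\to k$ that does not vanish at $S(f)$ or at any of the nonzero elements $(\delta-\lambda)^{m_\lambda-1}f_\lambda$. Define a linear map $\tau\colon O\to E$ by
\[
\tau(g)=u_\lambda\sum_{j\geqslant0}a\big((\delta-\lambda)^jg\big)\frac{x^j}{j!},\qquad g\in O_\lambda .
\]
By the Leibniz rule, $\tau$ is a homomorphism of differential rings. We have $\tau(f_\lambda)=p_\lambda(x)u_\lambda$, where $p_\lambda$ has degree $m_\lambda-1$ and does not depend on $E$, $x$, or $u$. Also, $P(\tau f)=0$. The elements $x^ju_\lambda$ are linearly independent over $k$, so $\tau(g)=0$ implies $a(g)=0$. Hence $S(\tau f)\ne0$.
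\end{proof}

Let $\mathcal E$ be the set of exponents of the nonzero elements of $Z(\KK)$ and of the nonzero differences of two elements of $Z(\KK)$. If $\mathcal E$ is finite and nonempty, let $\Lambda_0$ be the group it generates, and let $\Phi^+$ be the set of points of $\Lambda_0$ in the convex hull of $\mathcal E$ in $\Lambda_0\otimes_{\mathbb Z}\mathbb R$. The set $\Phi^+$ is finite and computable from $\mathcal E$.

\begin{lemma}[Roots]\label{lem:roots}
We have $\varnothing\ne\mathcal E\subset\Phi\subset\Phi^+$.
\end{lemma}

\begin{proof}
The operator $p(\partial)$ annihilates $Z(\KK)$, so $\mathcal E\subset\Phi$ by~\eqref{eq:root}. Choose $x$ and $u_\lambda$ in $\mathcal U$ as in Lemma~\ref{lem:solutions}, and an integer $M>\max m_\lambda$. For homomorphisms $\chi\colon\Lambda\to k^*$ and $\nu\colon\Lambda\to\mathbb Z$, the same lemma gives
\[
z_{\chi,\nu}=\sum_{\lambda\in\Phi}\chi(\lambda)\,\varepsilon^{M\nu(\lambda)}p_\lambda(x+\varepsilon^{-1})\,u_\lambda\in Z(\KK).
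\]
The term indexed by $\lambda$ has valuation $M\nu(\lambda)-m_\lambda+1$ and leading coefficient in $k^*u_\lambda$. Let $\nu$ be injective on $\Phi$. Then a nonzero $k$-linear combination of these terms has exponent $\lambda$, where $\lambda$ minimizes $\nu$ among the indices that occur.

Every vertex of the convex hull of $\Phi$ in $\Lambda\otimes\mathbb R$ minimizes some such $\nu$ on $\Phi$. So all vertices belong to $\mathcal E$.

It remains to show that $\Lambda_0=\Lambda$. Otherwise, some nontrivial $\chi$ is trivial on $\Lambda_0$. The difference $z_{1,\nu}-z_{\chi,\nu}$ is nonzero, and only the indices with $\chi(\lambda)\ne1$ occur in it. Its exponent lies in $\mathcal E$ but not in $\Lambda_0$, a contradiction.
\end{proof}

Let $h=|\Phi^+|$. Differentially closed fields of characteristic zero admit effective quantifier elimination~\cite[\S2]{Marker}. For $\mu\in\Phi^+$, compute a quantifier-free formula $\eta_\mu(w)$ that is equivalent in these fields to
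\[
\exists\,u,z_1,\ldots,z_h,c_1,\ldots,c_h\colon\quad u\ne0,\quad u'=\mu u,\quad z_i\in Z,\quad c_i'=0,\quad uw=\sum_{i=1}^hc_iz_i .
\]
Consider the nonzero $w\in\KK$ for which there is $x\in\KK$ such that
\begin{equation}\label{eq:euler}
x'=x,\qquad v(x)<0,\qquad \eta_\mu(w)\text{ holds in the differential field }(\KK,x^{-1}\partial).
\end{equation}
This is a first-order condition in $(\KK,\partial,v)$. Let $\mathcal M_\mu$ be the set of exponents of these $w$, taken with respect to $\partial$.

\begin{lemma}[Multiplicities]\label{lem:mult}
For every $\mu\in\Phi^+$, the set $\mathcal M_\mu$ consists of integers $j$ with $0\leqslant j<m_\mu$. If $\mu\in\Phi$, it contains $m_\mu-1$.
\end{lemma}

\begin{proof}
Let $x$ and $w$ satisfy~\eqref{eq:euler}, and put $d=x^{-1}\partial$, so that $dx=1$. Since $\eta_\mu$ is quantifier-free, it still holds in a differentially closed extension of $(\KK,d)$. There $p(d)(uw)=0$, and so $p(d+\mu)w=0$. Write $p(T+\mu)=q(T)T^{m_\mu}$ with $q(0)\ne0$. The operator $d$ strictly increases the valuation of each nonzero element, so $q(d)$ is injective on $\KK$. Hence
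\[
0=x^{m_\mu}d^{m_\mu}w=\prod_{0\leqslant j<m_\mu}(\partial-j)\,w,
\]
and the first claim follows from~\eqref{eq:root}.

Now let $\mu\in\Phi$. Take $e\in\mathcal U^*$ with $e'=e$, and put $x=\varepsilon^{-1}e$, $d=x^{-1}\partial$, and $w=p_\mu(x)$. Then $\lc w\in k^*e^{m_\mu-1}$, so $w$ has exponent $m_\mu-1$. We have to check $\eta_\mu(w)$. In a differentially closed extension of $(\KK,d)$, choose $u_\lambda$ as in Lemma~\ref{lem:solutions}. For every $\chi\in\Hom(\Lambda,k^*)$, the sum $\sum_{\lambda}\chi(\lambda)p_\lambda(x)u_\lambda$ belongs to $Z$. The characters $\chi\mapsto\chi(\lambda)$, $\lambda\in\Phi$, are distinct and so linearly independent. Therefore, a $k$-linear combination of $|\Phi|\leqslant h$ of these sums equals $u_\mu p_\mu(x)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lf}]
The definitions of $\mathcal E$, $\Phi^+$, and $\mathcal M_\mu$ involve only $P$. Using Lemma~\ref{lem:exponents}, proceed as follows.
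\begin{enumerate}
\item Compute $\mathcal E$. If it is empty or infinite, answer ``no''.
\item Compute $\mathcal M_\mu$ for $\mu\in\Phi^+$. If one of them is not a finite subset of $\mathbb Z_{\geqslant0}$, answer ``no''.
\item Put $\tilde p(T)=\prod(T-\mu)^{1+\max\mathcal M_\mu}$, where the product is over the $\mu$ with $\mathcal M_\mu\ne\varnothing$. Answer ``yes'' if $\tilde p(\delta)f=0$, and ``no'' otherwise.
\end{enumerate}
The answer ``yes'' is always correct. If $f$ is locally finite, Lemmas~\ref{lem:roots} and~\ref{lem:mult} show that step~3 is reached with $\tilde p=p$, so the answer is ``yes''.
\end{proof}

\subsection{Proofs of the main results}\label{sec:main}

\subsubsection{Certificates of infinite dimension}

\begin{definition}[Models]
Consider
\begin{itemize}
\item rows $w_1,\ldots,w_h\in A^s$,
\item elements $X,Y\in\g$ and $y_1,\ldots,y_l\in B$, written in terms of $\G$,
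\item polynomials $c,q_1,\ldots,q_l\in k[t]=k[t_1,\ldots,t_l]$ and an integer $r\geqslant1$.
\end{itemize}
These data form a \emph{model} if the following conditions hold.
\begin{enumerate}[label=(M\arabic*),leftmargin=1.3cm]
\item The module $W=Aw_1+\ldots+Aw_h$ is $\G$-invariant. A bar will denote restriction to $W$.
\item The $\bar y_i$ commute, and $[\bar X,\bar y_i]\,c(\bar y)=q_i(\bar y)$ for all $i$.
\item The algebra $C=k[\bar y]$ is a domain, and $c(\bar y)\ne0$. Let $K$ be its field of fractions.
\item For $e_j=(\ad\bar X)^j\bar Y\otimes1\in\bar B\otimes_CK$, the elements $e_0,\ldots,e_{r-1}$ are linearly independent over $K$, and $e_r=\sum_{j<r}e_j\alpha_j$ for some $\alpha_j\in K$.
\end{enumerate}
\end{definition}

By (M2) and the Leibniz rule, for every $P\in k[t]$,
\begin{equation}\label{eq:chain}
[\bar X,P(\bar y)]\,c(\bar y)=\sum_i\frac{\partial P}{\partial t_i}(\bar y)\,q_i(\bar y).
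\end{equation}
In particular, the right-hand side vanishes if $P(\bar y)=0$. So $\delta\bar y_i=q_i(\bar y)/c(\bar y)$ defines a derivation of $K$. Extend it to the field of rational functions $F=K(z_0,\ldots,z_{r-1})$ by
\[
\delta z_j=z_{j+1}\quad(j<r-1),\qquad \delta z_{r-1}=\sum_{j<r}\alpha_jz_j .
\]
We call the model a \emph{certificate} if $z_0$ is not locally finite in $(F,\delta)$.

\begin{lemma}[Second test]\label{lem:test2}
For every finite $\G\subset M_s(A)$,
\begin{enumerate}[label=(\alph*)]
\item one can decide whether given data form a certificate;
\item if a certificate exists, then $\dim\g=\infty$;
\item if $\G$ is completely reducible and $\g$ is almost solvable and infinite-dimensional, then a certificate exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (M1) is a membership problem in a submodule of $A^s$, and (M2) can be tested on the rows $w_j$. Suppose that both hold. Make $W$ a left $R[t]$-module by letting $t_i$ act as $\bar y_i$. It has a computable finite presentation: take the syzygies of $w_1,\ldots,w_h$ over $R$, together with an expression of each $t_iw_j$ as an $R$-linear combination of $w_1,\ldots,w_h$.

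For $b_0,\ldots,b_r\in B$ and $P_0,\ldots,P_r\in k[t]$,
\[
\sum_j\bar b_jP_j(\bar y)=0\iff\sum_jP_j(t)\cdot(w_1b_j,\ldots,w_hb_j)=0\ \text{ in }W^h .
\]
So the tuples $(P_j)$ with this property form the intersection of $k[t]^{r+1}$ with the kernel of an explicit map $R[t]^{r+1}\to W^h$. This intersection is computable by Section~\ref{sec:prelim}.

For the single element $b_0=1$, we obtain the ideal of relations among the $\bar y_i$. We test (M3) by checking that this ideal is prime and does not contain $c$. For $b_j=(\ad X)^jY$, we obtain all $C$-linear relations among the $\bar b_j$. Since $K$ is flat over $C$, they span the $K$-linear relations among the $e_j$. So we can test (M4) and find the $\alpha_j$. Now $(F,\delta)$ is given explicitly, and Proposition~\ref{prop:lf} applies.

(b) For any model, \eqref{eq:chain} implies that $b[\bar X,a]\otimes1=b\otimes\delta a$ for $b\in\bar B$ and $a\in C$. Therefore,
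\[
D(b\otimes g)=[\bar X,b]\otimes g+b\otimes\delta g
\]
is a well-defined $k$-linear operator on $\bar B\otimes_CK$, and $De_j=e_{j+1}$. The injective map $\sum_{j<r}e_jg_j\mapsto\sum_{j<r}z_jg_j$, $g_j\in K$, intertwines $D$ and $\delta$. Thus
\begin{equation}\label{eq:equiv}
z_0\text{ is locally finite}\iff\dim_k\operatorname{span}_k\{e_0,e_1,\ldots\}<\infty .
\end{equation}
All $e_j$ lie in the image of $\g$ under a $k$-linear map, which proves (b).

(c) The algebra $\g$ embeds in a finite product of algebras $\g_V$ with $V$ simple. Choose $V$ with $\dim\g_V=\infty$. The $A$-module $W=V\cap A^s$ is finitely generated and $\G$-invariant, and it spans $V$ over $Q$. So (M1) holds for its generators, and we may identify $\bar B$ with $B_V$.

By Lemma~\ref{lem:orbit} applied to $\g_V$, there are $X,Y\in\g$ such that the elements $(\ad\bar X)^j\bar Y$ span an infinite-dimensional space over $k$. Let $K$ be the field from Theorem~\ref{thm:structure}, and choose $y_i\in B$ such that the $\bar y_i$ generate $K$. Since $[\bar X,\bar y_i]\in K$, there are $c$ and $q_i$ satisfying (M2) and (M3).

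The elements $(\ad\bar X)^j\bar Y$ lie in $\g_VK$, so they are linearly dependent over $K$. Clearing denominators gives a relation in $\bar B$ with coefficients in $C$. Hence the $e_j$ are linearly dependent over $K$. On the other hand, the multiplication map $\bar B\otimes_CK\to\End V$ sends $e_j$ to $(\ad\bar X)^j\bar Y$. So $e_0\ne0$, and the $e_j$ span an infinite-dimensional space over $k$. Thus (M4) holds for some $r\geqslant1$, and the model is a certificate by~\eqref{eq:equiv}.
\end{proof}

\subsubsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the following three procedures in parallel until one of them stops.
\begin{enumerate}
\item Compute $E_1=\operatorname{span}_k\G$ and $E_{j+1}=E_j+[\G,E_j]$. If $E_{j+1}=E_j$, then $E_j=\g$. Return a basis of it consisting of iterated commutators of elements of $\G$.
\item Run the procedure of Lemma~\ref{lem:test1}. If it stops, answer ``infinite-dimensional''.
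\item List all possible data for a model and apply Lemma~\ref{lem:test2}(a) to each. If a certificate is found, answer ``infinite-dimensional''.
\end{enumerate}
Every answer is correct by Lemmas~\ref{lem:test1} and~\ref{lem:test2}(b). If $\dim\g<\infty$, the first procedure stops. If $\g$ is not almost solvable, the second one stops. In the remaining case, the third one stops by Lemma~\ref{lem:test2}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bosons}]
Let $A=A_n$ and $\G=\{iH_1,\ldots,iH_m\}$. Iterated commutators of elements of $\G$ are skew-Hermitian. For such elements, linear independence over $\mathbb R$ is equivalent to linear independence over $\CC$, and hence over $k$. So the real Lie algebra has dimension $\dim_k\g$, and a basis of $\g$ consisting of iterated commutators is also a basis of it. It remains to show that $\G$ is completely reducible.

Extend $\dagger$ to $Q$, and put $\langle v,w\rangle=\sum_jv_jw_j^\dagger$ on $Q^s$. Let $b\in A^s$ be nonzero, and let $d$ be the largest degree of its entries. Denote by $\sigma_j(z,\bar z)$ the part of degree $d$ of $b_j$, with $a,a^\dagger$ replaced by commuting variables $z,\bar z$. The part of degree $2d$ of $\langle b,b\rangle$ is $\sum_j|\sigma_j(z,\bar z)|^2\ne0$. Every nonzero $v\in Q^s$ has the form $c^{-1}b$ with $c\in A$, and so
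\[
\langle v,v\rangle=c^{-1}\langle b,b\rangle(c^\dagger)^{-1}\ne0 .
\]
Hence $Q^s=V\oplus V^\perp$ for every $Q$-subspace $V$. For $X\in\G$, we have $\langle wX,v\rangle=-\langle w,vX\rangle$, so $V^\perp$ is invariant whenever $V$ is. By induction on the dimension, $Q^s$ is a direct sum of simple subspaces, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Operators with rational coefficients and nonlinear filtering}

\begin{corollary}\label{cor:rational}
It is decidable whether finitely many scalar linear differential operators of arbitrary orders, with coefficients in $k(x_1,\ldots,x_n)$, generate a finite-dimensional Lie algebra over $k$.
\end{corollary}

\begin{proof}
Let $q$ be a common denominator of the coefficients. The derivations
\[
\frac{\partial}{\partial x_j}-\frac{\partial q}{\partial x_j}\,u^2\frac{\partial}{\partial u},\qquad 1\leqslant j\leqslant n,
\]
of $k[x,u]$ commute. The corresponding Ore extension $R=k[x,u][\partial_1,\ldots,\partial_n]$ is a PBW algebra for a lexicographic order in which the $\partial_j$ are the largest variables. Its quotient by the ideal generated by $uq-1$ is the domain $k[x,q^{-1}][\partial_1,\ldots,\partial_n]$, which contains the given operators. Apply Theorem~\ref{thm:general} with $s=1$.
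\end{proof}

For a filtering problem $dx=f(x)\,dt+G(x)\,dw$, $dy=h(x)\,dt+dv$, the \emph{estimation algebra}~\cite{HM} is generated by the components $h_j$ of $h$ and the operator
\[
\frac12\sum_{i,j}\partial_i\partial_j\circ(GG^{T})_{ij}-\sum_i\partial_i\circ f_i-\frac12\sum_jh_j^2 .
\]
By Corollary~\ref{cor:rational}, its finite dimensionality is decidable in every state dimension when $f$, $G$, and $h$ are rational functions with real algebraic coefficients.

For matrix operators that are not completely reducible, every answer of the algorithm is still correct, but we have not proved that it stops. This case does not occur for Hermitian Hamiltonians.

\end{document}
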